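\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Domino tilings of three-dimensional cylinders:\\the twist without knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twist of a domino tiling of a cylinder $\cD\times[0,n]$ is a signed count
of pairs of dominoes seen along a coordinate axis. Milet and Saldanha proved
that it is an integer and does not depend on the axis, and that it is preserved
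by flips, changes by one under trits, and is additive up to a constant. We give
a short, self-contained proof of their theorem. We write the twist as an
antisymmetric pairing between the cubes covered by dominoes of two different
directions, and most properties then follow from bilinearity. Integrality comes
from a difference of two squares, for even and odd $n$ alike.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2010 \emph{Mathematics Subject
Classification.} Primary 05B45; Secondary 52C22, 05C70.
\emph{Key words and phrases.} Three-dimensional tilings, dominoes, dimers,
flips, trits, twist.}}

\section{Introduction}

Planar domino tilings are well understood: Kasteleyn~\cite{Kas} counted them,
and Thurston's height functions~\cite{Thu} show that any two tilings of a simply
connected region are joined by \emph{flips}, moves which turn a pair of parallel
dominoes lying side by side. In three dimensions flips no longer suffice, even
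for the $3\times3\times2$ box. An obstruction of Hopf type was observed by
Freedman, Hastings, Nayak and Qi~\cite{FHNQ}; see \cite{survey} for a survey of
the subject.

Milet and Saldanha studied this phenomenon by means of a second move, the
\emph{trit}, which rearranges three mutually perpendicular dominoes. For
\emph{duplex regions}, which have two identical floors, they found a Laurent
polynomial $P_t(q)$ invariant under flips~\cite{twofloors}. For \emph{cylinders},
which have any number of identical simply connected floors, they defined the
\emph{twist} $\Tw(t)$ as a sum over pairs of dominoes~\cite{MS}. The sum requires
a choice of axis, and its terms are multiples of $\frac14$. Our purpose is to
give a simple proof of their main result, \cite[Theorem~1]{MS}.

\begin{theo}[Milet and Saldanha]\label{theo:main}
For every tiling $t$ of a cylinder $\cR$, the twist $\Tw(t)$ is an integer,
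independent of the choice of axis. Moreover:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:flip} If a flip takes $t$ to $t'$, then $\Tw(t')=\Tw(t)$.
\item\label{it:trit} If a positive trit takes $t$ to $t'$, then
$\Tw(t')=\Tw(t)+1$.
\item\label{it:duplex} When $\cR$ is a duplex region, $\Tw(t)=P_t'(1)$.
\item\label{it:add} Let $\cR$ be the union of cylinders $\cR_1,\dots,\cR_m$ with
pairwise disjoint interiors and arbitrary axes. There is $K\in\ZZ$ such that,
for all tilings $t_i$ of $\cR_i$,
\[ \Tw(t_1\sqcup\dots\sqcup t_m)=K+\Tw(t_1)+\dots+\Tw(t_m). \]
\end{enumerate}
\end{theo}

(The disjointness hypothesis in \ref{it:add} is misprinted in the statement
in~\cite{MS}; we give the one used in the proof there.)

The original proof passes through slanted projections, linking numbers and
writhes. It treats even depth first, and obtains integrality for odd depth from
a special tiling built by an algorithm on a spanning tree. Other descriptions
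of the twist have appeared since. Freire, Klivans, Milet and Saldanha~\cite{FKMS}
define it on cubiculated manifolds using Seifert surfaces and refinements, and
Khesin and Saldanha~\cite{KhS} identify it with a relative helicity. These
constructions apply to far more regions, but are normalized by a base tiling or
an additive constant. Saldanha~\cite[\S6]{Sal} computes the twist floor by
floor, Klivans and Saldanha~\cite{KlS} express its parity as a Kasteleyn sign,
and Chandgotia, Sheffield and Wolfram~\cite[\S3.2]{CSW} describe it as a
quadratic form related to linking.

Our proof rests on one formula. Let $X$, $Y$, $Z$ be the sets of cubes covered
by the dominoes of each of the three directions, and let $c=\pm1$ be the color.
Then
\[ 4\Tw(t)=\sum_{p\in X,\ q\in Y}c(p)c(q)\,
   \sgn\big((q_1-p_1)(q_2-p_2)(q_3-p_3)\big). \]
The summand singles out no axis and is antisymmetric in $p$ and $q$, while $X$,
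$Y$, $Z$ partition $\cR$. Independence of the axis and the four items follow by
short computations. Integrality is a separate count along columns. We use no
knot theory, refinements, auxiliary tilings or connectivity theorems; the only
topology needed is the winding number of a plane curve.

We have not found this formula or the integrality argument in the literature,
although a similar pairing of planar point sets is used in grid
homology~\cite{MOST}. Several other ingredients are borrowed.
Lemma~\ref{lemma:slab}(b) is a form of the ``fully balanced'' property
of~\cite{MS}, and our proof of \ref{it:flip} is the easy case of theirs.
Lemma~\ref{lemma:weights} is the standard fact underlying height functions. The
three slabs in the proof of \ref{it:trit} form the Seifert surface of a trit
from~\cite{FKMS}. Finally, \ref{it:duplex} was proved directly by Milet and
Saldanha in~\cite{duplex}, also by comparing horizontal effects with winding
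numbers.

Sections~\ref{sec:defs} and~\ref{sec:twist} contain the definitions.
Section~\ref{sec:ground} introduces the pairing and proves three lemmas. We
prove integrality in Section~\ref{sec:columns} and independence of the axis in
Section~\ref{sec:directions}. The proof of Theorem~\ref{theo:main} is completed
in Section~\ref{sec:proof}, and Section~\ref{sec:examples} discusses examples.

\section{Definitions and Notation}\label{sec:defs}

Let $e_1,e_2,e_3$ be the canonical basis of $\RR^3$, and set $\sgn(0)=0$. The
\emph{cube} $p+[0,1]^3$ is named by its corner $p\in\ZZ^3$. Its \emph{color} is
$c(p)=(-1)^{p_1+p_2+p_3+1}$, where $+1$ is black and $-1$ is white. A
\emph{region} is a finite union of cubes. We treat it as a set of cubes, and
also as their formal sum, so that regions can be added and subtracted.

A \emph{domino} consists of two cubes with a common face, and a \emph{tiling} is
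a partition of a region into dominoes. For a domino $d$, the unit vector $v(d)$
points from its white cube to its black one; its coordinates are $v_k(d)$. Given
a tiling, $X$, $Y$ and $Z$ denote the sets of cubes covered by dominoes parallel
to $e_1$, $e_2$ and $e_3$, respectively. Thus $X+Y+Z$ is the whole region.

A \emph{motion} is an orientation preserving isometry of $\RR^3$ that preserves
$\ZZ^3$. A \emph{cylinder} of \emph{depth} $n\ge1$ is the image under a motion
of $\cD\times[0,n]$, where $\cD\subset\RR^2$ is a simply connected finite union
of unit lattice squares with connected interior. Its \emph{axis} is the
direction corresponding to $e_3$, and its \emph{floors} are its $n$ layers
normal to the axis. A \emph{duplex region} is a cylinder of depth $2$. We call
$e_3$ vertical, and a \emph{column} is a set of the form $p+\ZZ e_3$.

A \emph{slab} is a $2\times2\times1$ block of cubes; its \emph{normal} is the
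vector $e_k$ along its short side. A slab has two tilings, and a \emph{flip}
replaces one by the other. Write $110$ for the cube $(1,1,0)$, and so on. A
\emph{positive trit} is the image under a motion of the replacement
\begin{equation}\label{eq:trit}
\begin{gathered}
\{010,110\},\ \{001,011\},\ \{100,101\}\\
\longmapsto\quad\{001,101\},\ \{100,110\},\ \{010,011\},
\end{gathered}
\end{equation}
and a \emph{negative trit} is the reverse move.

Finally, we recall $P_t$ from~\cite{twofloors}. Let $t$ be a tiling of
$\cD\times[0,2]$. A \emph{jewel} is a square $j$ of $\cD$ lying under a vertical
domino, and $c(j)$ is the color of the cube $j\times[0,1]$. Project each
horizontal domino $d$ to the arrow $v(d)$ between the centers of two squares of
$\cD$. The two cubes over a square have opposite colors, so these arrows form
closed curves, which avoid the jewels. Let $k_t(j)$ be their total winding number
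around $j$. As in the drawings of~\cite{twofloors}, counterclockwise is judged
looking in the direction of $e_3$, so it is the sense that turns $e_2$ towards
$e_1$. Then
\[ P_t(q)=\sum_{j}c(j)\,q^{k_t(j)}. \]

\section{The twist of a tiling}\label{sec:twist}

The definitions in this section are those of~\cite{MS}. Let
$u\in\{\pm e_1,\pm e_2,\pm e_3\}$, and let $d,d'$ be dominoes of a tiling $t$.
The \emph{effect} of $d$ on $d'$ along $u$ is
\[ \tau^u(d,d')=\tfrac14\det\big(v(d'),v(d),u\big) \]
if $p+mu\in d'$ for some $p\in d$ and some integer $m\ge1$, and is $0$ otherwise.
The \emph{pretwist} along $u$ is
\[ T^u(t)=\sum_{d,d'\in t}\tau^u(d,d'). \]
The sum of the effects along $e_3$ among the three dominoes in \eqref{eq:trit}
passes from $-\frac14$ to $\frac14$, so our sign for trits agrees with
\cite[\S3]{MS}.

Exchanging $d$ and $d'$ shows that $T^{-u}=T^u$. A motion preserves determinants,
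and it either preserves all colors or reverses them all. Hence it only permutes
the pretwists $T^{e_1},T^{e_2},T^{e_3}$, in the way it permutes the axes.

\begin{prop}\label{prop:main}
Every tiling $t$ of a cylinder satisfies
\[ T^{e_1}(t)=T^{e_2}(t)=T^{e_3}(t)\in\ZZ. \]
\end{prop}
\begin{proof}
Move the cylinder to $\cD\times[0,n]$ and apply Propositions~\ref{prop:integer}
and~\ref{prop:equal} below.
\end{proof}

\begin{defin}
The \emph{twist} $\Tw(t)$ is this common value.
\end{defin}

The twist is therefore invariant under motions. It will not be used before
Section~\ref{sec:proof}.

\section{Algebraic groundwork}\label{sec:ground}

For cubes $p$ and $q$, define
\[ \pr pq=c(p)c(q)\,\sgn(q_1-p_1)\sgn(q_2-p_2)\sgn(q_3-p_3), \]
and extend bilinearly to formal sums. This pairing is antisymmetric, so that
$\pr AA=0$. It is unchanged by cyclic permutations of the coordinates. We
compute with it by means of the identity, for $m\in\ZZ$,
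\begin{equation}\label{eq:sgn}
\sgn(m)-\sgn(m-1)=\begin{cases}1,&m\in\{0,1\};\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lemma:formula}
For every tiling $t$ of a region,
\[ 4T^{e_1}(t)=\pr YZ,\qquad 4T^{e_2}(t)=\pr ZX,\qquad 4T^{e_3}(t)=\pr XY. \]
\end{lemma}
\begin{proof}
By cyclic symmetry it suffices to prove the last equality. Let $d,d'\in t$ be
parallel to $e_1,e_2$, respectively, and pick cubes $a\in d$, $b\in d'$. Then
\[ \pr d{d'}=\sgn(b_3-a_3)\Big(\sum_{p\in d}c(p)\sgn(b_1-p_1)\Big)
   \Big(\sum_{q\in d'}c(q)\sgn(q_2-a_2)\Big). \]
By \eqref{eq:sgn}, the first sum is $-v_1(d)$ if $b_1=p_1$ for some $p\in d$, and
$0$ otherwise. The second is $v_2(d')$ if $a_2=q_2$ for some $q\in d'$, and $0$
otherwise. Therefore
\begin{equation}\label{eq:pair}
\pr d{d'}=\begin{cases}
v_1(d)\,v_2(d')\sgn(a_3-b_3),&\text{if some column meets both $d$ and $d'$;}\\
0,&\text{otherwise.}\end{cases}
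\end{equation}
This equals $4\tau^{e_3}(d,d')+4\tau^{e_3}(d',d)$. Only such pairs of dominoes
contribute to $T^{e_3}(t)$, and summing over them proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:slab}
Let $Q$ be a slab with normal $e_k$, and let $a$ be its cube with least
coordinates. For every cube $q$,
\begin{equation}\label{eq:slab}
\pr Qq=\begin{cases}c(a)c(q)\sgn(q_k-a_k),&q\in Q+\ZZ e_k;\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Consequently:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\pr Qd=0$ for every domino $d$ parallel to $e_k$ with no cube in $Q$;
\item $\pr Q\cR=0$ for every cylinder $\cR\supset Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying \eqref{eq:sgn} in the two directions of $Q$ gives \eqref{eq:slab}. In
(a), the two cubes of $d$ have opposite colors and lie on the same side of $Q$,
so they cancel. For (b), it suffices to see that $\cR$ contains equally many
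black and white cubes of each translate $Q+me_k$. If $e_k$ is the axis, $\cR$
contains all of the translate or none of it. Otherwise the translate occupies
the same two floors of $\cR$ as $Q$, and so it meets $\cR$ in a union of
dominoes parallel to the axis.
\end{proof}

Simple connectivity enters only through the next lemma.

\begin{lemma}\label{lemma:weights}
Assign a real weight to each domino contained in a cylinder $\cR$. If the two
tilings of each slab in $\cR$ have equal total weight, then all tilings of $\cR$
have equal total weight.
\end{lemma}
\begin{proof}
Take $\cR=\cD\times[0,n]$. Regard each domino as an edge from the center of its
white cube to the center of its black one. Tilings become $1$-chains, all with
the same boundary, so the difference of two tilings is a $1$-cycle $\gamma$. The
difference of the two tilings of a slab is the $4$-cycle around that slab, and
has weight $0$. It thus suffices to write $\gamma$ as a combination of such
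$4$-cycles in $\cR$.

By adding $4$-cycles of vertical slabs, we lower the horizontal edges of
$\gamma$, one floor at a time, until all lie in the bottom floor. No vertical
edge remains, since a highest one would have an uncancelled upper endpoint. We
may now regard $\gamma$ as a cycle in $\cD$. For $x\in\ZZ^2$, let $\gamma_x$ be
the $4$-cycle through the centers of the four squares at $x$, oriented to have
winding number $1$ around $x$. The coefficient of an edge in $\gamma$ is the jump
of the winding number across that edge, so
\[ \gamma=\sum_{x\in\ZZ^2}\wind(\gamma,x)\,\gamma_x. \]
If a square at $x$ is not in $\cD$, then $\gamma$ avoids this closed square, and
$\wind(\gamma,x)$ equals the winding number around its center. This is $0$
because $\cD$ is simply connected. Hence only $4$-cycles of slabs in $\cR$ occur.
\end{proof}

\section{Column formula and integrality}\label{sec:columns}

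\begin{prop}\label{prop:integer}
Let $\cD$ be any finite union of unit lattice squares, and let $t$ be a tiling
of $\cR=\cD\times[0,n]$. Then $T^{e_3}(t)\in\ZZ$.
\end{prop}
\begin{proof}
Let $E$, $W$, $N$, $S$ be the sets of cubes $p$ that $t$ matches with $p+e_1$,
$p-e_1$, $p+e_2$, $p-e_2$, respectively. Thus $X=E+W$ and $Y=N+S$. Define a
second antisymmetric bilinear pairing by
\[ [p,q]=\begin{cases}c(p)c(q)\sgn(q_3-p_3),&\text{if $p$ and $q$ are in the same
column;}\\0,&\text{otherwise.}\end{cases} \]
For a cube $p$ in a domino $d\in t$, we have $v_1(d)=-c(p)$ if $p\in E$ and
$v_1(d)=c(p)$ if $p\in W$; the same holds for $v_2$ with $N$ and $S$. The
dominoes in \eqref{eq:pair} share at most one column, so
Lemma~\ref{lemma:formula} gives
\begin{equation}\label{eq:column}
4T^{e_3}(t)=[N-S,\,E-W]=2\big([N,E]+[S,W]\big)-[Y,X].
\end{equation}
We show that both terms on the right are multiples of $4$.

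\smallskip
\emph{The number $[N,E]+[S,W]$ is even.} For $A\subset\cR$ and a square $s$, let
$A_s$ be the sum of $(-1)^{p_3}$ over the cubes $p\in A$ lying over $s$. Each
pair of distinct cubes in a column contributes $\pm1$ to the pairing, so
\[ [N,E]+[S,W]\equiv\sum_s N_sE_s+\sum_s S_sW_s\pmod 2. \]
We claim that these two sums are equal. Since $Z_s=0$, every square $s$ of $\cD$
satisfies $N_s+E_s+S_s+W_s=\nu$, where $\nu=\sum_{z=0}^{n-1}(-1)^z$ does not
depend on $s$. Hence
\[ (N_s+E_s)^2-(S_s+W_s)^2=\nu\,(N_s+E_s-S_s-W_s). \]
Sum this over $s$. The two halves of a horizontal domino are on the same floor,
so $E_s=W_{s+e_1}$ and $N_s=S_{s+e_2}$. The linear terms and the squares
therefore cancel, leaving $2\sum_sN_sE_s-2\sum_sS_sW_s=0$, as claimed.

\smallskip
\emph{The number $[Y,X]$ is a multiple of $4$.} We have $[Y,Y]=0$. Also
$[Y,Z]=0$, because the two cubes of a vertical domino cancel against any other
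cube. Thus $[Y,X]=[Y,\cR]$. For $p\in\cR$,
\begin{equation}\label{eq:alt}
[p,\cR]=\sum_{z=0}^{n-1}(-1)^{z-p_3}\sgn(z-p_3)=
\begin{cases}0,&n\text{ odd;}\\(-1)^{p_3+1},&n\text{ even.}\end{cases}
\end{equation}
This settles odd $n$. For even $n$, each domino parallel to $e_2$ contributes
$\pm2$ to $[Y,\cR]$. The number of these dominoes is even, since it has the
parity of $\sum_{p\in\cR}p_2$, which is a multiple of $n$.
\end{proof}

\section{Comparing the three directions}\label{sec:directions}

\begin{prop}\label{prop:equal}
The three pretwists of a tiling $t$ of a cylinder $\cR$ are equal.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:formula}, antisymmetry and $X+Y+Z=\cR$,
\begin{equation}\label{eq:diff}
4\big(T^{e_3}(t)-T^{e_1}(t)\big)=\pr{X+Z}Y=\pr\cR Y.
\end{equation}
Give a domino $d$ the weight $\pr\cR d$ if it is parallel to $e_2$, and $0$
otherwise. A tiling of a slab $Q\subset\cR$ has weight $0$ or $\pr\cR Q$, and the
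latter is also $0$ by Lemma~\ref{lemma:slab}(b). By Lemma~\ref{lemma:weights},
$\pr\cR Y$ is the same for all tilings of $\cR$.

Now let $r$ be the reflection that exchanges the two ends of the cylinder. It
preserves the products $c(p)c(q)$ and reverses one coordinate, so
$\pr{rp}{rq}=-\pr pq$. Comparing the tilings $t$ and $rt$ of $\cR=r\cR$ gives
\[ \pr\cR Y=\pr{\cR}{rY}=-\pr\cR Y. \]
Hence $T^{e_3}(t)=T^{e_1}(t)$. The axis of $\cR$ was arbitrary, so permuting the
coordinates cyclically gives $T^{e_1}(t)=T^{e_2}(t)$.
\end{proof}

\section{Additivity and proof of Theorem~\ref{theo:main}}\label{sec:proof}

We now know that every tiling of a cylinder, whatever its axis, satisfies
\[ 4\Tw(t)=\pr XY=\pr YZ=\pr ZX. \]

\begin{lemma}\label{lemma:add}
Let $\cR_0\subset\cR$ be cylinders, and fix a tiling $t_*$ of $\cR-\cR_0$. Then
$\Tw(t\sqcup t_*)-\Tw(t)$ is the same for all tilings $t$ of $\cR_0$.
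\end{lemma}
\begin{proof}
Let $X,Y,Z$ refer to $t$, and $X_*,Y_*,Z_*$ to $t_*$. Then
\[ 4\Tw(t\sqcup t_*)-4\Tw(t)=\pr X{Y_*}-\pr Y{X_*}+\pr{X_*}{Y_*}. \]
The last term is fixed. The rest is the weight of $t$, if dominoes $d$ parallel
to $e_1,e_2,e_3$ are given the weights $\pr d{Y_*}$, $-\pr d{X_*}$, $0$,
respectively. For a slab $Q\subset\cR_0$ with normal $e_1$, $e_2$ or $e_3$, the
weights of its two tilings differ, up to sign, by
\[ \pr Q{X_*},\qquad\pr Q{Y_*}\qquad\text{or}\qquad
   \pr Q{X_*+Y_*}=\pr Q\cR-\pr Q{\cR_0}-\pr Q{Z_*}, \]
respectively. In each case this is $0$ by Lemma~\ref{lemma:slab}, so
Lemma~\ref{lemma:weights} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The first assertion is Proposition~\ref{prop:main}. In the first two items,
$X,Y,Z$ refer to $t$ and $X',Y',Z'$ to $t'$.

\smallskip
\ref{it:flip} After a motion, the flip takes place in a slab $Q$ with normal
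$e_3$. Then $Y'=Y\pm Q$ and $Z'=Z$, so $4\Tw(t')-4\Tw(t)=\pm\pr QZ$. This is $0$
by Lemma~\ref{lemma:slab}(a).

\smallskip
\ref{it:trit} After a motion, the trit is \eqref{eq:trit}. Its six cubes meet
every row of the block $\{0,1\}^3$ parallel to the axis of $\cR$, and both layers
normal to it, so the whole block lies in $\cR$. Let $Q_k$ be the slab formed by
the cubes $p$ of the block with $p_k=0$. Then
\[ X'=X+Q_2-Q_3,\qquad Y'=Y+Q_3-Q_1. \]
By \eqref{eq:slab},
\[ \pr{Q_k}q=(-1)^{q_1+q_2+q_3}\sgn(q_k)\qquad\text{for }q\in Q_k+\ZZ e_k. \]
In particular $\pr{Q_k}{Q_l}=0$ for $l\neq k$, because the two cubes of $Q_l$
with $q_k=1$ cancel. Expanding $\pr{X'}{Y'}$, and using $X+Y=\cR-Z$ and
$\pr{Q_3}\cR=0$, we get
\begin{align*}
4\Tw(t')-4\Tw(t)&=\pr{Q_2-Q_3}Y+\pr X{Q_3-Q_1}\\
&=\pr{Q_1}X+\pr{Q_2}Y+\pr{Q_3}Z.
\end{align*}
By Lemma~\ref{lemma:slab}(a), a domino of $t$ parallel to $e_k$ contributes only
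if it has a cube in $Q_k$. There are four such dominoes: the three of the trit,
and the one covering $000$, which must be $\{000,-e_k\}$ for some $k$. In each,
the cube in $Q_k$ contributes $0$. The other cube is $110$, $011$, $101$ or
$-e_k$, and contributes $1$. The total is $4$.

\smallskip
\ref{it:duplex} Take $\cR=\cD\times[0,2]$. Let $d_j$ be the vertical domino over
a jewel $j$, so that $v_3(d_j)=-c(j)$. Extend the two sides of $j$ parallel to
$e_1$ beyond $j$, forming four rays. A domino $d$ parallel to $e_2$ shares a row
$p+\ZZ e_1$ with $d_j$ if and only if its arrow crosses one of these rays, and
it then crosses exactly one. In that case \eqref{eq:pair}, with the coordinates
permuted cyclically, gives
\[ \pr d{d_j}=\begin{cases}
-c(j)\,v_2(d),&\text{if the ray points along }e_1;\\
\phantom{-}c(j)\,v_2(d),&\text{if the ray points along }-e_1.\end{cases} \]
Otherwise $\pr d{d_j}=0$. So each counterclockwise crossing contributes $c(j)$,
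and each clockwise crossing contributes $-c(j)$. The signed number of crossings
of each ray is $k_t(j)$, hence $\pr Y{d_j}=4c(j)k_t(j)$. Summing over the jewels,
\[ \Tw(t)=\tfrac14\pr YZ=\sum_jc(j)k_t(j)=P_t'(1). \]

\smallskip
\ref{it:add} By Lemma~\ref{lemma:add}, the integer
$\Tw(t_1\sqcup\dots\sqcup t_m)-\sum_i\Tw(t_i)$ does not change when a single
$t_i$ is replaced by another tiling of $\cR_i$. It is therefore a constant $K$.
\end{proof}

\section{Examples}\label{sec:examples}

As a check on signs, tile the $3\times3\times2$ box by the vertical domino
$\{110,111\}$ and the two pinwheels
\begin{gather*}
\{000,100\},\ \{200,210\},\ \{220,120\},\ \{020,010\},\\
\{101,201\},\ \{211,221\},\ \{121,021\},\ \{011,001\}.
\end{gather*}
Here $[N,E]=[S,W]=1$ and $[Y,X]=0$, so \eqref{eq:column} gives $\Tw(t)=1$. The
only jewel is white and has $k_t=-1$. Thus $P_t(q)=-q^{-1}$ and $P_t'(1)=1$, as
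expected.

Removing the vertical domino leaves a tiling of $\cD\times[0,2]$ in which $\cD$
is an annulus. Now $Z=0$, so $T^{e_1}=T^{e_2}=0$, while $T^{e_3}$ is still $1$.
As observed in~\cite{MS}, simple connectivity cannot be dropped from
Proposition~\ref{prop:equal}.

It can be dropped when the depth is odd, a fact stated without a detailed proof
in \cite[\S8]{MS}. Indeed, let $\cR=\cD\times[0,n]$ with $n$ odd and $\cD$
arbitrary. For $p\in\cR$, the sum defining $\pr p\cR$ factors as a sum over $\cD$
times the sum in \eqref{eq:alt}, which is $0$. Then \eqref{eq:diff} and its
cyclic permutations show that the three pretwists agree, and they are integers
by Proposition~\ref{prop:integer}.

\end{document}
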